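\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{tikz-cd}
\usepackage{etoolbox}
\patchcmd{\subsubsection}{\itshape}{\bfseries}{}{}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}{\mathsf{C}}
\newcommand{\catt}{\mathsf{D}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IMP}{\Rightarrow}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator*{\colim}{colim}

\title{Beth companions via dominions}
\author{Claude}
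\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Liberti and Reggio proved that a locally finitely presentable category has at most one Beth companion, namely its subcategory of saturated objects, and that the companion exists exactly when these objects are closed under limits and directed colimits.

We give a short, elementary proof of this theorem. Uniqueness is a formal fact, valid in every category. For existence, we construct the reflection of an object as its dominion in a product of saturated objects. The argument does not appeal to the Makkai--Pitts reflection theorem, to an adjoint functor theorem, or to the well-copoweredness theorem for locally presentable categories.
\end{abstract}

\maketitle

\section{Introduction}

A bounded distributive lattice embeds in its Boolean envelope, and this embedding is an epimorphism. Among Boolean algebras, on the other hand, every epic embedding is invertible. Di Liberti and Reggio~\cite{DLR} describe this situation by saying that Boolean algebras are the \emph{Beth companion} of bounded distributive lattices. Their main theorem \cite[Theorem~3.9]{DLR} concerns an arbitrary locally finitely presentable (lfp) category $\cat$. It states that the only possible Beth companion of $\cat$ is the category $\Sat(\cat)$ of \emph{saturated} objects, and that $\Sat(\cat)$ is a Beth companion if, and only if, it is closed in $\cat$ under limits and directed colimits.

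The proof in \emph{op.~cit.}, which is the only one we know of, rests on three general theorems. Uniqueness is deduced, using Zorn's Lemma, from the well-copoweredness of lfp categories \cite[Theorem~1.58]{AR}. Existence also requires the theorem of Makkai and Pitts on subcategories closed under limits and directed colimits \cite[Corollary~2.4]{MP}, and the adjoint functor theorem \cite[Theorem~1.66]{AR}. The aim of this note is to dispense with all three. In their place we use one elementary lemma, proved below, which bounds the size of \emph{dominions}.

Section~\ref{s:preliminaries} fixes the terminology. In Section~\ref{s:uniqueness}, we observe that a category has the same saturated objects as each of its mono-reflective subcategories (Proposition~\ref{p:same-saturated}). This accounts both for the uniqueness of the companion and for its balancedness, and requires no assumption on $\cat$. In Section~\ref{s:existence}, we construct the reflection into $\Sat(\cat)$ by one product and one dominion (Proposition~\ref{p:reflection}), and deduce the theorem (Theorem~\ref{t:main}). The construction does not use closure under directed colimits, so it also characterises the lfp categories having a balanced mono-reflective subcategory (Corollary~\ref{c:limits}). Section~\ref{s:examples}, which is not needed for the proof, shows that this is a strictly larger class of categories, and that our one application of Zorn's Lemma cannot be avoided.

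\subsubsection*{Related work}
Dominions, saturated objects, and the bound on the size of dominions of algebras go back to Isbell~\cite{Isb}. Lemma~\ref{l:bound} is this bound for lfp categories. Its proof is a diagrammatic form of the idea that dominated elements are definable from parameters; see Bacsich~\cite{Bac} and, in the locally presentable setting, H\'ebert~\cite{Heb}. Saturated objects are called \emph{epicomplete} in the theory of lattice-ordered groups, where their connection with mono-reflections is familiar; cf.~\cite{HM}. The proof of Proposition~\ref{p:reflection} adapts Freyd's passage from a weakly initial object to an initial one~\cite{Fre}. If well-copoweredness and Lemma~\ref{l:enough} are granted, that proposition can also be derived from classical results on limit-closed subcategories; see \cite{Bar,Hof}.

Two ingredients are shared with~\cite{DLR}, and are reproved here: the basic properties of mono-reflections (Lemma~3.8 and the first half of Lemma~3.3 in \emph{op.~cit.}; see also \cite[Proposition~16.3]{AHS}), and the maximality argument in Lemma~\ref{l:enough} (Lemmas~3.6 and~3.7 in~\cite{DLR}). A universal-algebraic notion of Beth companion, which we do not discuss, is due to Carai, Kurtzhals and Moraschini~\cite{CKM}.

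\section{Preliminaries}\label{s:preliminaries}

Categories are locally small, and subcategories are always full and replete.

\subsection{Locally finitely presentable categories}
An object $G$ of a category $\cat$ is \emph{finitely presentable} when $\cat(G,-)$ preserves directed colimits. We call $\cat$ \emph{lfp} when it is cocomplete and all its objects are directed colimits of members of some fixed set of finitely presentable objects. In this case, we choose a set $\G$ representing all finitely presentable objects up to isomorphism. By an \emph{element} of an object $X$ we mean an arrow $G\to X$ with $G\in\G$.

We shall use only two facts about lfp categories. They are complete \cite[Corollary~1.28]{AR}, and each object $X$ is the colimit of its \emph{canonical diagram}, whose vertices are the elements of $X$ and whose edges are the commutative triangles between them \cite[Proposition~1.22]{AR}. In particular, the elements of an object are jointly epic, so an arrow that is injective on elements is monic.

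\subsection{Saturated objects and mono-reflections}
An \emph{epi-mono} is an arrow that is epic and monic. An object is \emph{saturated} if all epi-monos out of it are invertible, and $\Sat(\cat)$ is the subcategory of saturated objects. The category $\cat$ is \emph{balanced} if $\Sat(\cat)=\cat$. A subcategory of $\cat$ is \emph{mono-reflective} if its inclusion has a left adjoint $L$ and all components $\eta_X\colon X\to LX$ of the unit are monic in $\cat$.

\subsection{Dominions}
An arrow $f\colon A\to B$ \emph{dominates} an arrow $x\colon X\to B$ if
\[
u\circ f=v\circ f \ \Longrightarrow\ u\circ x=v\circ x
\]
for all parallel arrows $u,v$ with domain $B$. In an lfp category, it is enough to test this on the universal such pair, namely the cokernel pair $B\rightrightarrows B+_A B$ of $f$. The equaliser
\[
\Dom(f)\rightarrowtail B
\]
of the cokernel pair is the \emph{dominion} of $f$. Thus, the arrows dominated by $f$ are those that factor through $\Dom(f)$. Note that $f$ is one of them, and that $\Dom(f)\cong B$ if $f$ is epic.

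\section{Mono-reflections and saturated objects}\label{s:uniqueness}

We first recall \cite[Definition~3.1]{DLR}.

\begin{definition}
A \emph{Beth companion} of an lfp category $\cat$ is a balanced mono-reflective subcategory of $\cat$ which is lfp and whose inclusion preserves directed colimits.
\end{definition}

Local presentability plays no part in the uniqueness of Beth companions:

\begin{proposition}\label{p:same-saturated}
If $\catt$ is a mono-reflective subcategory of any category $\cat$, then $\Sat(\catt)=\Sat(\cat)$. Hence, $\catt$ is balanced if, and only if, $\catt=\Sat(\cat)$.
\end{proposition}

\begin{proof}
To check that an arrow is epic in $\cat$, it suffices to test it against parallel pairs with codomain in $\catt$, since a pair with any codomain $Z$ can be composed with the mono $\eta_Z$. Therefore, the components of $\eta$ and the epis of $\catt$ are epic in $\cat$. The inclusion is a faithful right adjoint, so it also preserves monos and reflects epis and monos. Thus, an arrow of $\catt$ is an epi-mono in $\catt$ exactly when it is one in $\cat$.

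If $X\in\Sat(\cat)$, then the epi-mono $\eta_X$ is invertible. So $X$ lies in $\catt$, where it is saturated by the previous paragraph. Conversely, let $X\in\Sat(\catt)$ and let $e\colon X\to Y$ be an epi-mono in $\cat$. Then $\eta_Y\circ e$ is an epi-mono in $\catt$, hence invertible. So the epi $e$ has a left inverse, and is therefore invertible.
\end{proof}

\section{Reflections as dominions}\label{s:existence}

In this section, $\cat$ is an lfp category. We begin by showing that the dominion of an arrow $A\to B$ stays small, however large $B$ may be.

\begin{lemma}\label{l:bound}
For each object $A$ there is a set $\mathcal{D}_A$ of objects such that the dominion of any arrow with domain $A$ is isomorphic to a member of $\mathcal{D}_A$.
\end{lemma}

\begin{proof}
Suppose that $f\colon A\to B$ dominates an element $x\colon G\to B$. We claim that there is a commutative diagram
\[\begin{tikzcd}
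H \arrow{r}{g} \arrow{d}[swap]{a} & K \arrow{d}[swap]{b} & G \arrow{l}[swap]{k} \arrow{dl}{x} \\
A \arrow{r}[swap]{f} & B &
\end{tikzcd}\]
in which $H,K\in\G$ and $g$ dominates $k$.

Write $A=\colim_j A_j$ and $B=\colim_i B_i$ as directed colimits of objects of $\G$. The two copies of $x$ agree in $B+_A B=\colim_j (B+_{A_j}B)$. As $G$ is finitely presentable, they agree in some $B+_{A_j}B$. Let $H\coloneqq A_j$, and let $a\colon H\to A$ be the colimit map. Next, $f\circ a$ and $x$ factor through a common $B_{i_0}$, yielding compatible arrows $g_i\colon H\to B_i$ and $k_i\colon G\to B_i$ for $i\geqslant i_0$. Since $B+_H B=\colim_{i\geqslant i_0}(B_i+_H B_i)$, the two copies of $k_i$ agree in $B_i+_H B_i$ for some $i$. That is, $g_i$ dominates $k_i$, and the claim holds with $K\coloneqq B_i$.

For a given $f$, the triple $(a,g,k)$ determines $x$. Indeed, if $b'$ and $x'$ also complete the diagram, then $b\circ g=f\circ a=b'\circ g$, and so $x=b\circ k=b'\circ k=x'$. The possible triples form a set whose cardinality $\kappa$ depends only on $A$. Hence, $\Dom(f)$ has at most $\kappa$ elements.

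Finally, a canonical diagram has its vertices labelled in $\G$, and the edges between two vertices form a subset of a hom-set. Up to isomorphism, there is thus only a set of canonical diagrams with at most $\kappa$ vertices. We let $\mathcal{D}_A$ consist of their colimits.
\end{proof}

We apply the bound twice: first to epimorphisms, and then to arrows with a saturated codomain.

\begin{lemma}\label{l:enough}
Each object $A$ has a monomorphism to a saturated object.
\end{lemma}

\begin{proof}
Preorder the epi-monos out of $A$ by setting $e\leqslant e'$ when $e'$ factors through~$e$. This preorder contains $\id_A$. It is essentially small, because the codomain of an epi is its dominion and so can be taken in $\mathcal{D}_A$.

Factorisations through an epi are unique, so a non-empty chain $(e_i\colon A\to E_i)_i$ defines a directed diagram. The induced arrow $A\to\colim_i E_i$ is epic because each $e_i$ is. It is monic because any two elements that it identifies are already identified by some $e_i$. Hence, it is an upper bound of the chain, and Zorn's Lemma provides a maximal $e\colon A\to E$.

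If $h$ is an epi-mono out of $E$, then maximality gives $e=r\circ h\circ e$ for some $r$. So $r\circ h=\id_E$, and the epi $h$ is invertible. Thus, $E$ is saturated.
\end{proof}

\begin{proposition}\label{p:reflection}
If $\Sat(\cat)$ is closed under limits in $\cat$, then it is mono-reflective.
\end{proposition}

\begin{proof}
Fix an object $A$. For any $f\colon A\to S$ with $S$ saturated, $\Dom(f)$ is saturated. Indeed, Lemma~\ref{l:enough} gives a mono from $S+_A S$ to a saturated object $T$, and $\Dom(f)$ is the equaliser of the two composites
\[
S\rightrightarrows S+_A S\rightarrowtail T.
\]

Consider the set of all arrows from $A$ to saturated members of $\mathcal{D}_A$, and let $p\colon A\to P$ be the induced arrow to the product of their codomains. Factor $p$ through its dominion:
\[\begin{tikzcd}
A \arrow{r}{\eta} & \Dom(p) \arrow[tail]{r}{m} & P.
\end{tikzcd}\]
The product $P$ is saturated, and hence so is $\Dom(p)$. We show that $\eta$ is a monic reflection of $A$.

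Every arrow $f$ from $A$ to a saturated object factors through $\Dom(f)$, which is isomorphic to a saturated member of $\mathcal{D}_A$. So $f$ factors through $p$, and hence through~$\eta$. By Lemma~\ref{l:enough} some such $f$ is monic, so $\eta$ is monic.

For the uniqueness of these factorisations, we check that $\eta$ is epic. Taking $f=\eta$ above, we get $\eta=r\circ p$ for some $r\colon P\to\Dom(p)$. Then $m\circ r\circ p=p$. As $p$ dominates $m$, it follows that $m\circ r\circ m=m$, that is, $r\circ m=\id$. Now suppose that $u\circ\eta=v\circ\eta$, i.e.\ $u\circ r\circ p=v\circ r\circ p$. Using again that $p$ dominates $m$, we obtain
\[
u=u\circ r\circ m=v\circ r\circ m=v.\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem~3.9]{DLR}}]\label{t:main}
An lfp category $\cat$ has at most one Beth companion, and the conditions below are equivalent:
\begin{enumerate}[label=(\arabic*)]
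\item\label{i:exists} a Beth companion of $\cat$ exists;
\item\label{i:sat} the saturated objects form a Beth companion of $\cat$;
\item\label{i:closed} limits and directed colimits in $\cat$ of saturated objects are saturated.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{p:same-saturated}, any Beth companion equals $\Sat(\cat)$. This proves uniqueness and \ref{i:exists} $\IMP$ \ref{i:sat}.

\ref{i:sat} $\IMP$ \ref{i:closed}. Being lfp, $\Sat(\cat)$ has limits and directed colimits. The inclusion preserves the former because it is a right adjoint, and the latter by definition.

\ref{i:closed} $\IMP$ \ref{i:exists}. The subcategory $\Sat(\cat)$ is mono-reflective by Proposition~\ref{p:reflection}, hence balanced by Proposition~\ref{p:same-saturated}, and its inclusion preserves directed colimits by assumption. We are left to check that it is lfp. It is cocomplete because it is reflective in $\cat$, say with reflector $L$. For $G\in\G$, the functor $\Sat(\cat)(LG,-)\cong\cat(G,-)$ on $\Sat(\cat)$ preserves directed colimits, so $LG$ is finitely presentable in $\Sat(\cat)$. Finally, write a saturated object $S$ as a directed colimit in $\cat$ of objects $G_i\in\G$. Then $S\cong LS\cong\colim_i LG_i$ in $\Sat(\cat)$.
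\end{proof}

Propositions~\ref{p:same-saturated} and~\ref{p:reflection} do not assume closure under directed colimits. Since reflective subcategories are closed under limits, they also give the following.

\begin{corollary}\label{c:limits}
An lfp category $\cat$ has a balanced mono-reflective subcategory if, and only if, $\Sat(\cat)$ is closed under limits in $\cat$.
\end{corollary}

\section{Examples}\label{s:examples}

Both categories below are Horn classes with their homomorphisms, and so are lfp. Empty structures are allowed.

\subsubsection*{Common fixed points}
A category may satisfy the conditions of Corollary~\ref{c:limits} without having a Beth companion. Let $\cat$ consist of the sets equipped with unary operations $h_0,h_1,\dots$ and a subset $V$ such that $x\in V\IMP h_n(x)=x$ for all $n$. Monos are injective, and epis are surjective, as one sees by gluing two copies of the codomain along the image. So the epi-monos are the bijective homomorphisms, and an object is saturated exactly when $V$ contains every common fixed point of the operations. This condition is preserved by products and equalisers.

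Now let $A_n$ be the algebra with one generator $x$ and relations $h_i(x)=x$ for $i<n$, with $V=\varnothing$. It is saturated, because $h_n$ has no fixed point in it. However, the colimit of the quotient maps $A_0\to A_1\to\cdots$ is a single point with $V=\varnothing$, which is not saturated.

\subsubsection*{Partial choice functions}
Over ZF, the implication \ref{i:closed} $\IMP$ \ref{i:sat} for Horn classes entails the Axiom of Choice. In this sense, Zorn's Lemma cannot be removed from the proof.

Suppose that $(X_i)_{i\in I}$ is a family of non-empty sets with no choice function. Let $\cat$ consist of the sets equipped with reflexive binary relations $R_{i,c}$, for $i\in I$ and $c\in X_i$, such that
\[
R_{i,c}(x,y)\wedge R_{i,d}(x,y)\ \IMP\ x=y \qquad\text{whenever } c\neq d.
\]
For distinct points $x,y$ of an object, $\{(i,c)\mid R_{i,c}(x,y)\}$ is a partial choice function. As it is not total, we can extend it by one value, and the identity map to the resulting structure is a non-invertible epi-mono. Hence, saturated objects have at most one point. Conversely, all constant maps are homomorphisms, from which it follows that any epi out of an object with at most one point is invertible. So $\Sat(\cat)$ consists of the objects with at most one point, and is closed under limits and directed colimits. It is not mono-reflective, since a two-point object has no mono into any of them.

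\begin{thebibliography}{CKM26}

\bibitem[AHS06]{AHS}
J.~Ad\'amek, H.~Herrlich, and G.~E. Strecker.
\newblock Abstract and concrete categories: the joy of cats.
\newblock {\em Repr. Theory Appl. Categ.}, 17:1--507, 2006.

\bibitem[AR94]{AR}
J.~Ad\'amek and J.~Rosick\'y.
\newblock {\em Locally Presentable and Accessible Categories}, volume 189 of {\em London Math. Soc. Lecture Note Ser.}
\newblock Cambridge University Press, 1994.

\bibitem[Bac74]{Bac}
P.~D. Bacsich.
\newblock Model theory of epimorphisms.
\newblock {\em Canad. Math. Bull.}, 17(4):471--477, 1974.

\bibitem[Bar69]{Bar}
S.~Baron.
\newblock Reflectors as compositions of epi-reflectors.
\newblock {\em Trans. Amer. Math. Soc.}, 136:499--508, 1969.

\bibitem[CKM26]{CKM}
L.~Carai, M.~Kurtzhals, and T.~Moraschini.
\newblock The theory of implicit operations, 2026.
\newblock arXiv:2512.14326.

\bibitem[DLR26]{DLR}
I.~Di~Liberti and L.~Reggio.
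\newblock Beth companions of finitary essentially algebraic theories, 2026.
\newblock arXiv:2609.03601.

\bibitem[Fre64]{Fre}
P.~J. Freyd.
\newblock {\em Abelian Categories. An Introduction to the Theory of Functors}.
\newblock Harper \& Row, New York, 1964.

\bibitem[H\'eb98]{Heb}
M.~H\'ebert.
\newblock On generation and implicit partial operations in locally presentable categories.
\newblock {\em Appl. Categ. Structures}, 6(4):473--488, 1998.

\bibitem[HM94]{HM}
A.~W. Hager and J.~Martinez.
\newblock Maximum monoreflections.
\newblock {\em Appl. Categ. Structures}, 2:315--329, 1994.

\bibitem[Hof84]{Hof}
R.-E. Hoffmann.
\newblock Co-well-powered reflective subcategories.
\newblock {\em Proc. Amer. Math. Soc.}, 90(1):45--46, 1984.

\bibitem[Isb66]{Isb}
J.~R. Isbell.
\newblock Epimorphisms and dominions.
\newblock In {\em Proc. Conf. Categorical Algebra (La Jolla, 1965)}, pages 232--246. Springer, New York, 1966.

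\bibitem[MP87]{MP}
M.~Makkai and A.~M. Pitts.
\newblock Some results on locally finitely presentable categories.
\newblock {\em Trans. Amer. Math. Soc.}, 299(2):473--496, 1987.

\end{thebibliography}

\end{document}
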